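\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bbN}{\mathbb{N}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title{A direct proof of the multi-centered congruent isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mayeux's multi-centered congruent isomorphism. Points and tangent vectors are both linear forms on a ring of functions. Restricting them to the ideals of the centers embeds the two sides of the isomorphism in one module, and Hensel's lemma and projectivity show that the images coincide. The proof uses neither the mono-centered isomorphism nor iterated dilatations. It gives a formula for the map and needs only half of the original regularity condition.
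\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and conventions}\label{conventions}

\begin{enumerate}
\item Throughout, $(\cO,\pi)$ is a henselian pair, the ideal $\pi$ is invertible (locally generated by a non-zero-divisor), and $S=\Spec(\cO)$. In particular $\pi$ lies in the Jacobson radical of $\cO$. The set $\bbN$ contains $0$.
\item We write $K$ for the ring of the affine scheme $S\setminus V(\pi)$. If $\pi=(a)$, then $K=\cO[1/a]$. The ring $K$ contains $\cO$ and the modules $\pi^n$, $n\in\mathbb Z$, and $\pi^m\pi^n=\pi^{m+n}$.
\item An $\cO$-point $g$ of $\Spec(A)$ is an $\cO$-algebra map $A\to\cO$, and $g(f)$ is also written $f(g)$. A \emph{tangent vector} at an $\cO$-point $e$ is an $\cO$-linear map $X:A\to\cO$ with $X(ff')=f(e)X(f')+f'(e)X(f)$. If $I=\ker(e)$, then $A=\cO\oplus I$ and tangent vectors are the same as linear maps $I/I^2\to\cO$.
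\item The proof of the main theorem relies on two standard properties of a smooth $\cO$-algebra~$B$.
\begin{itemize}
\item[(P)] If $I$ is the kernel of an $\cO$-algebra map $B\to\cO$, then $I/I^2\cong\Omega_{B/\cO}\otimes_B\cO$ is a finite projective $\cO$-module.
\item[(H)] (Hensel's lemma.) For $n\geq1$, every $\cO$-algebra map $B\to\cO/\pi^n$ lifts to an $\cO$-algebra map $B\to\cO$, cf. \cite{Gr72} or \cite[Tags 07M7, 09XI, 09XJ]{StP}.
\end{itemize}
\end{enumerate}

\subsection{Motivation and goals}

For $GL_n$ and integers $0<s\leq r\leq 2s$, the map $g\mapsto g-1$ identifies the quotient of the congruence subgroups of levels $s$ and $r$ with a quotient of two lattices of matrices. Isomorphisms of this kind are basic in the representation theory of $p$-adic groups, where they carry the names of Moy and Prasad. For smooth group schemes over henselian pairs, the result is due to Mayeux, Richarz and Romagny \cite[Theorem 4.3]{MRR20}. See also \cite[\S A.5]{KP23}, and \cite[\S5]{DMdS23} for the history.

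Yu's construction of supercuspidal representations requires a version with one level for each member of a sequence of subgroups \cite[Lemma 1.3]{Yu01}. Mayeux introduced multi-centered dilatations and proved such a version for smooth group schemes and closed subgroups. This is the \emph{multi-centered congruent isomorphism} \cite[Theorem 8.1]{Ma23}. Our goal is to prove it directly from the definition of a dilatation.

\subsection{A view on the earlier proof}

The only earlier proof that we know is that of \cite{Ma23}. In the notation of \S\ref{results} below, it has three layers.
\begin{enumerate}
\item The mono-centered theorem is imported from \cite{MRR20}. There it is derived from an exact sequence of sheaves attached to a N\'eron blowup, the structure of the exceptional divisor, and Hensel's lemma.
\item A formula for iterated dilatations \cite[Proposition 5.2]{Ma23} reduces the case of equal differences $r_i-s_i$ to the mono-centered theorem.
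\item For unequal differences, the mono-centered theorem is applied to two auxiliary group schemes $G_{s-t}$ and $G_{r-2t}$. The results are compared by functoriality in a diagram of six quotients.
\end{enumerate}

We replace these layers by one observation: both sides of the isomorphism embed in the same explicit module. What remains is to lift a linear map by (P) and an algebra map by (H). The number of centers and the equality of the differences play no role, so the mono-centered theorem is reproved at the same time. We never need a group scheme structure on a dilatation.

Several ingredients are borrowed. Viewing a dilatation as a subring of a localization is classical, cf. \cite{WW80} and, for several centers, \cite[\S2]{Ma23}. The auxiliary scheme $G_{s-t}$ and the generators of the ideal of its unit section come from \cite[Fact 5.1 and \S8]{Ma23}, and the use of (H) follows \cite{MRR20}. The computation in Proposition \ref{embed} is a variant of the congruence $\Delta f\equiv f\otimes1+1\otimes f$ for Hopf algebras, cf. \cite{Wa79}. The link between points modulo a square-zero ideal and derivations is standard, cf. \cite[Exp. III]{SGA3}.

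\subsection{Results}\label{results}

Let $G$ be a smooth separated $S$-group scheme with unit section $e$. We fix closed subgroup schemes $H_0,\ldots,H_k$ of $G$, with $H_0$ trivial. For $u\in\bbN^{k+1}$ we put
\[
G_u=\Bl_{H_0,\ldots,H_k}^{u_0,\ldots,u_k}G,\qquad \fg_u=\Lie(G_u)(\cO),
\]
cf. Definition \ref{dila}. We assume that $e(S)$ lies in an affine open subscheme $U=\Spec(A)$ of $G$. If $G$ is affine one can take $U=G$, and if $\cO$ is local one can take any affine neighborhood of the image of the closed point. Let $J_i\subset A$ be the ideal of $H_i\cap U$, so that $J_i\subset J_0=\ker(e)$. Finally, let $s,r\in\bbN^{k+1}$ satisfy
\begin{equation}\label{ineq}
s_0\leq s_i\leq r_i\leq s_i+s_0\qquad(0\leq i\leq k).
\end{equation}
We put $t=\max_i(r_i-s_i)$ and $s-t=(s_i-t)_i\in\bbN^{k+1}$.

\begin{thm}[Multi-centered congruent isomorphism]\label{main}
If $G_{s-t}$ is smooth over $S$, then $G_r(\cO)$ is normal in $G_s(\cO)$ and there is a canonical group isomorphism
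\[
G_s(\cO)/G_r(\cO)\;\cong\;\fg_s/\fg_r .
\]
For $r=s$ both sides are trivial. For $r\neq s$, the classes of $g$ and $X$ correspond if and only if
\begin{equation}\label{formula}
f(g)\equiv X(f)\pmod{\pi^{r_i}}\qquad\text{for all $i$ and all $f\in J_i$.}
\end{equation}
The isomorphism is independent of $U$ and functorial in $(G,H_0,\ldots,H_k)$. \quad\textup{(\ref{embed}, \ref{image}, \ref{functorial})}
\end{thm}

\begin{rmk}
This contains \cite[Theorem 8.1]{Ma23}. That theorem assumes \eqref{ineq}, the inequalities $r_i\geq r_0$, that $G$ is affine or $\cO$ is local, and the regularity condition (RC) that both $G_{s-t}$ and $G_{r-2t}$ are smooth.
\end{rmk}

For a chain of smooth subgroups, \cite[Corollary 8.3]{Ma23} verifies (RC) through a smoothness criterion based on Koszul complexes. Our method reaches the same conclusion without studying the smoothness of any dilatation.

\begin{prop}\label{chainintro}
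If the $H_i$ are smooth over $S$ and $H_0\subset\cdots\subset H_k$, the conclusions of Theorem \ref{main} hold with no assumption on $G_{s-t}$. \quad\textup{(\ref{chain})}
\end{prop}

\subsection{Structure of the paper}

Section \ref{secdila} describes the points and tangent vectors of $G_u$. Section \ref{seciso} proves Theorem \ref{main}. Section \ref{secsmooth} is a complement. It proves Proposition \ref{chainintro} and shows that smoothness of the $H_i$ alone is not sufficient.

\section{Dilatations of group schemes}\label{secdila}

\subsection{Definition}

\begin{dfn}\label{dila}
Let $u\in\bbN^{k+1}$. For any affine open $\Spec(A)\subset G$, on which $H_i$ has ideal $J_i$, put
\[
A_u=A[\pi^{-u_0}J_0,\ldots,\pi^{-u_k}J_k]\subset A_K:=A\otimes_\cO K .
\]
These algebras commute with localization on $A$, so their spectra glue to a scheme $G_u$ affine over $G$. As $e$ kills the $J_i$, it lifts to a section of $G_u$, again written $e$. The group $\fg_u=\Lie(G_u)(\cO)$ is the additive group of tangent vectors of $G_u$ at $e$.
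\end{dfn}

This is the dilatation of \cite{Ma23}. Indeed, where $\pi=(a)$, the ring defined there consists of the fractions $m/a^{\sum\nu_iu_i}$ with $\nu\in\bbN^{k+1}$ and $m\in\prod_i(J_i+a^{u_i}A)^{\nu_i}$. These are the elements of the subring $A_u$ of $A[1/a]$.

\subsection{Points and tangent vectors}

From now on, $A$ and $J_i$ refer to the open subscheme $U$ fixed in \S\ref{results}. The first fact serves to handle non-affine groups.

\begin{fact}\label{nbhd}
Let $Y$ be an $S$-scheme, $y\in Y(\cO)$, and $W\subset Y$ an open neighborhood of $y(S)$.
\begin{enumerate}
\item Every $y'\in Y(\cO)$ congruent to $y$ modulo $\pi$ factors through $W$.
\item If $Y$ is affine, then $W$ contains a principal open neighborhood of $y(S)$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) The open set $y'^{-1}(W)$ contains $V(\pi)$, hence all closed points of $S$, so it equals $S$.

(2) The ideal of $y$ and the ideal of $Y\setminus W$ are comaximal. So some function vanishes on $Y\setminus W$ and takes the value $1$ at $y$.
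\end{proof}

We have $A\subset A_u\subset A_K$ and $A_u\otimes_\cO K=A_K$. Hence an $\cO$-point, or a tangent vector at $e$, of $\Spec(A)$ or $\Spec(A_u)$ extends uniquely to a $K$-linear map $A_K\to K$. The extension is again an algebra map, respectively a derivation at $e$, and we denote it by the same letter.

\begin{fact}\label{points}
If $u_0\geq1$, then
\begin{align*}
G_u(\cO)&=\{g\in U(\cO)\mid g(J_i)\subset\pi^{u_i}\text{ for all }i\},\\
\fg_u&=\{X\in\Lie(G)(\cO)\mid X(J_i)\subset\pi^{u_i}\text{ for all }i\}.
\end{align*}
Moreover $G_u(\cO)$ is a subgroup of $G(\cO)$.
\end{fact}

\begin{proof}
The ideal sheaf of $H_0$ maps into $\pi\cO_{G_u}$. So the image in $G$ of an $\cO$-point of $G_u$ is congruent to $e$ modulo $\pi$, and lies in $U$ by Fact \ref{nbhd}(1). Now an algebra map or a derivation at $e$ from $A_K$ to $K$ sends $A_u$ into $\cO$ exactly when it sends the generators $A$ and $\pi^{-u_i}J_i$ into $\cO$. This gives both equalities. By the first one and Fact \ref{nbhd}(1), $G_u(\cO)$ is the intersection of the preimages in $G(\cO)$ of the subgroups $H_i(\cO/\pi^{u_i})\subset G(\cO/\pi^{u_i})$.
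\end{proof}

\section{Congruent isomorphisms}\label{seciso}

We keep the setting of \S\ref{results}. There is nothing to prove if $r=s$, so in the rest of the paper $1\leq t\leq s_0$.

\subsection{A common target}

Put
\[
M=\prod_{i=0}^k\Hom_\cO(J_i,\cO/\pi^{r_i}).
\]
Any $\cO$-linear map $\ell:A\to\cO$ defines an element $[\ell]=(\ell|_{J_i}\bmod\pi^{r_i})_i$ of $M$. This applies to points as well as to tangent vectors, and \eqref{formula} reads $[g]=[X]$.

\begin{prop}\label{embed}
The maps $G_s(\cO)\to M$, $g\mapsto[g]$, and $\fg_s\to M$, $X\mapsto[X]$, are group homomorphisms with kernels $G_r(\cO)$ and $\fg_r$.
\end{prop}

\begin{proof}
The second map is linear, and the preimages of $0$ are given by Fact \ref{points}. It remains to show that $[gh]=[g]+[h]$ for $g,h\in G_s(\cO)$.

By Fact \ref{nbhd}(2), the section $(e,e)$ has an affine open neighborhood $V\subset U\times_SU$ which the multiplication maps into $U$. Let $f\in J_i$. Since $H_i$ is a subgroup scheme, the function $f(xy)$ on $V$ vanishes on the closed subscheme $V\cap(H_i\times_SH_i)$. Therefore
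\[
f(xy)=\sum_j a_j(x)\,p_j(x,y)+\sum_j b_j(y)\,q_j(x,y)
\]
with $a_j,b_j\in J_i$ and functions $p_j,q_j$ on $V$. We evaluate at $(g,h)$, $(g,e)$ and $(e,h)$, which lie in $V$ by Fact \ref{nbhd}(1). As $a_j(e)=b_j(e)=0$, we get
\begin{align*}
f(gh)-f(g)-f(h)={}&\sum_j a_j(g)\big(p_j(g,h)-p_j(g,e)\big)\\
&+\sum_j b_j(h)\big(q_j(g,h)-q_j(e,h)\big).
\end{align*}
In each term the first factor lies in $\pi^{s_i}$. The second lies in $\pi^{s_0}$, because $g\equiv h\equiv e$ modulo $\pi^{s_0}$. So the sum lies in $\pi^{s_i+s_0}\subset\pi^{r_i}$.
\end{proof}

\subsection{Equality of the images}

\begin{thm}\label{image}
If $G_{s-t}$ is smooth over $S$, the two maps of Proposition \ref{embed} have the same image. Hence the relation $[g]=[X]$ defines a group isomorphism $G_s(\cO)/G_r(\cO)\cong\fg_s/\fg_r$.
\end{thm}

\begin{proof}
Put $E=\sum_i\pi^{t-s_i}J_i\subset A_K$. The algebra $B=A[E]=A_{s-t}$ is smooth over $\cO$. Let $I$ be the kernel of $e:B\to\cO$. Since $t\leq s_0$, we have $J_0\subset E$, so $B=\cO[E]$. As $e(E)=0$, it follows that
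\begin{equation}\label{ideal}
I=E+E^2+E^3+\cdots\qquad\text{and}\qquad J_i\subset\pi^{s_i-t}I .
\end{equation}
By Fact \ref{points}, a point of $U$ lies in $G_s(\cO)$, or a tangent vector in $\fg_s$, exactly when it sends $E$ into $\pi^t$. By \eqref{ideal}, this is the same as sending $I$ into $\pi^t$. Thus
\[
G_s(\cO)=\{g\in\Hom_{\cO\text{-alg}}(B,\cO)\mid g(I)\subset\pi^t\},\qquad
\fg_s=\Hom_\cO(I/I^2,\pi^t).
\]
If $g$ and $X$ agree on $I$ modulo $\pi^{2t}$, then \eqref{ideal} gives $(g-X)(J_i)\subset\pi^{s_i+t}\subset\pi^{r_i}$, so $[g]=[X]$. It is therefore enough to find such an $X$ for each $g$, and such a $g$ for each $X$.

Let $g\in G_s(\cO)$. Since $g(I^2)\subset\pi^{2t}$, it induces a linear map $I/I^2\to\pi^t/\pi^{2t}$. By (P), this map lifts to some $X:I/I^2\to\pi^t$.

Let $X\in\fg_s$. The map
\[
B=\cO\oplus I\longrightarrow\cO/\pi^{2t},\qquad c+f\longmapsto c+X(f),
\]
is an algebra map, because $X(ff')=0$ and $X(f)X(f')\in\pi^{2t}$ for $f,f'\in I$. By (H), it lifts to an algebra map $g:B\to\cO$. Then $g$ agrees with $X$ on $I$ modulo $\pi^{2t}$, and in particular $g(I)\subset\pi^t$.
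\end{proof}

\subsection{Functoriality}

Let $(G',H'_0,\ldots,H'_k,U')$ be a second datum as in \S\ref{results}, with the same $s$ and $r$. Let $\varphi:G\to G'$ be a homomorphism which maps $H_i$ into $H_i'$ for all $i$.

\begin{fact}\label{functorial}
The map $\varphi$ sends $G_s(\cO)$ into $G'_s(\cO)$, and $d\varphi$ sends $\fg_s$ into $\fg'_s$. If $[g]=[X]$, then $[\varphi(g)]=[d\varphi(X)]$.
\end{fact}

\begin{proof}
By Fact \ref{nbhd}, there is an affine open neighborhood $W\subset U\cap\varphi^{-1}(U')$ of $e(S)$, and it contains all points of $G_s(\cO)$. On $W$, the pullback of an element of $J_i'$ is a sum of products $pf$, with $p$ a function on $W$ and $f\in J_i$. For $g\in G_s(\cO)$ and $X\in\fg_s$, both $g(pf)=p(g)f(g)$ and $X(pf)=p(e)X(f)$ lie in $\pi^{s_i}$. Moreover
\begin{equation}\label{generators}
g(pf)-X(pf)=p(e)\big(f(g)-X(f)\big)+\big(p(g)-p(e)\big)f(g).
\end{equation}
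The last term lies in $\pi^{s_0+s_i}\subset\pi^{r_i}$, and the preceding one lies in $\pi^{r_i}$ if $[g]=[X]$.
\end{proof}

Taking $\varphi=\mathrm{id}_G$ shows that the isomorphism does not depend on $U$. Theorem \ref{main} is now proved.

\begin{ex}
By \eqref{generators}, it suffices to test \eqref{formula} on generators of the ideals $J_i$. Let $G=GL_n$ and let $H_1,\ldots,H_k$ be block diagonal Levi subgroups. Each $J_i$ is generated by some entries of the matrix $x-1$, so the isomorphism is induced by $g\mapsto g-1$.
\end{ex}

\section{The case of smooth subgroups}\label{secsmooth}

Proposition \ref{embed} and Fact \ref{functorial} do not use the smoothness of $G_{s-t}$. So Proposition \ref{chainintro} reduces to the following statement.

\begin{prop}\label{chain}
If the $H_i$ are smooth over $S$ and $H_0\subset\cdots\subset H_k$, the two maps of Proposition \ref{embed} have the same image.
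\end{prop}

\begin{proof}
We first choose coordinates adapted to the chain. The conormal sequence of a closed immersion of smooth affine $S$-schemes is split exact \cite[\S2.2]{BLR90}. Pulling it back along $e$ shows that $N_i=J_i/J_0J_i$ is a direct summand of the finite projective module $\omega=J_0/J_0^2$. Put $N_{k+1}=0$, write $N_i=P_i\oplus N_{i+1}$, and lift each projective module $P_i$ to $J_i$. This gives a linear section $\lambda:\omega\to J_0$ with
\[
J_i=\lambda(N_i)+J_0J_i\qquad(0\leq i\leq k).
\]

Let $g\in U(\cO)$ satisfy $g(J_0)\subset\pi$, and let $X$ be the tangent vector $g\circ\lambda:\omega\to\cO$. Then $X$ agrees with $g$ on $\lambda(N_i)$ and kills $J_0J_i$. Hence
\[
g(J_i)=X(J_i)+g(J_0)g(J_i)\qquad\text{and}\qquad(g-X)(J_i)=g(J_0)g(J_i).
\]
Iterating the first equality gives $X(J_i)\subset g(J_i)\subset X(J_i)+\pi^n$ for all $n$. So $g\in G_s(\cO)$ if and only if $X\in\fg_s$, and in that case the second equality gives $[g]=[X]$.

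It remains to see that every $X\in\fg_s$ comes from such a $g$. The section $\lambda$ defines a morphism of smooth $S$-schemes $U\to\Spec(\Sym\omega)$, given on points by $g\mapsto g\circ\lambda$. Its differential along $e$ is bijective, so it is \'etale near $e(S)$ \cite[\S2.2]{BLR90}, say on an affine neighborhood $W$ (Fact \ref{nbhd}(2)). The fiber of $W$ over the $\cO$-point $X$ is affine and \'etale over $S$. It has the $\cO/\pi$-point $e$, because $X\equiv0$ modulo $\pi$. By (H), this point lifts to the required $g$.
\end{proof}

The next example shows that neither the chain condition in Proposition \ref{chain} nor the smoothness of $G_{s-t}$ in Theorem \ref{main} can simply be omitted.

\begin{ex}
Let $\cO=\mathbb F_p[[z]]$, $\pi=(z)$, and $G=\mathbb G_a^2$ with coordinates $x,y$. The subgroups $H_1=\{y=0\}$ and $H_2=\{y=x^p\}$ are smooth. Take $s=(1,p,p)$ and $r=(1,p+1,p+1)$, so that \eqref{ineq} holds. Every tangent vector kills $x^p$, so Fact \ref{points} gives
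\[
G_s(\cO)=\pi\times\pi^p,\quad G_r(\cO)=\pi^2\times\pi^{p+1},\quad
\fg_s=\pi\times\pi^p,\quad\fg_r=\pi\times\pi^{p+1}.
\]
Thus $G_s(\cO)/G_r(\cO)$ has order $p^2$, whereas $\fg_s/\fg_r$ has order $p$.
\end{ex}

\begin{thebibliography}{DMdS23}

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud: \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) \textbf{21}, Springer, 1990.

\bibitem[DG70]{SGA3} M.~Demazure, A.~Grothendieck: \emph{Sch\'emas en groupes (SGA 3), I}, Lecture Notes in Math. \textbf{151}, Springer, 1970.

\bibitem[DMdS23]{DMdS23} A.~Dubouloz, A.~Mayeux, J.~P.~dos Santos: \emph{A survey on algebraic dilatations}, arXiv:2306.17003.

\bibitem[Gr72]{Gr72} L.~Gruson: \emph{Une propri\'et\'e des couples hens\'eliens}, Publ. S\'em. Math. Inform. Rennes (1972), fasc.~4, exp.~10, 1--13.

\bibitem[KP23]{KP23} T.~Kaletha, G.~Prasad: \emph{Bruhat--Tits theory: a new approach}, New Math. Monogr. \textbf{44}, Cambridge Univ. Press, 2023.

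\bibitem[Ma23]{Ma23} A.~Mayeux: \emph{Multi-centered dilatations, congruent isomorphisms and Rost double deformation space}, arXiv:2303.07712.

\bibitem[MRR20]{MRR20} A.~Mayeux, T.~Richarz, M.~Romagny: \emph{N\'eron blowups and low-degree cohomological applications}, Algebr. Geom. \textbf{10} (2023), no.~6, 729--753, arXiv:2001.03597.

\bibitem[StP]{StP} The Stacks project authors: \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Wa79]{Wa79} W.~C.~Waterhouse: \emph{Introduction to affine group schemes}, Grad. Texts in Math. \textbf{66}, Springer, 1979.

\bibitem[WW80]{WW80} W.~C.~Waterhouse, B.~Weisfeiler: \emph{One-dimensional affine group schemes}, J. Algebra \textbf{66} (1980), 550--568.

\bibitem[Yu01]{Yu01} J.-K.~Yu: \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. \textbf{14} (2001), no.~3, 579--622.

\end{thebibliography}

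\end{document}
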